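\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\RR}{\mathbb R}
\newcommand{\id}{\operatorname{id}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\union}[1]{\langle#1\rangle}
\newcommand{\sol}[1]{#1^{\shortparallel}}

\title[Morse Decompositions and Their Solids]{Persistence of Morse Decompositions and Their Solids: A Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dey, Juda, Kapela, Kubica, Lipi\'nski and Mrozek showed that the persistence diagram of a sequence of combinatorial Morse decompositions does not change when the Morse sets, which are {\em finite topological spaces}, are replaced by their {\em solids} in Euclidean space. We prove this by writing down a chain homotopy equivalence between an arbitrary set of simplices and its solid. The proof needs no nerves, subdivisions, excision or homotopy groups, and it does not use McCord's theorems.
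\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give an elementary proof of the theorem which ties the persistence of combinatorial Morse decompositions to Euclidean geometry. In the framework of Dey, Juda, Kapela, Kubica, Lipi\'nski and Mrozek \cite{DJKKLM}, a {\em Morse set} is a set $M$ of simplices of a finite complex, usually not a subcomplex. Its homology is taken in the non-Hausdorff Alexandrov topology. What one sees in a picture is its {\em solid} $|M|$, the union of the corresponding open cells. The theory in \cite{DJKKLM} culminates in Theorem~6.5 of that paper, according to which Morse sets and their solids have the same persistence diagram.

The original proof compares both $M$ and $|M|$ with a third space, the nerve of the poset $M$. One comparison is McCord's weak homotopy equivalence \cite{Mc}. The other is a deformation retraction, built by induction in the barycentric subdivision. Known results offer a quicker route through the map $q:|M|\to M$ which sends a point to its cell (cf.\ \cite[Proposition~3.18]{GD}). The preimages of minimal open sets are star-shaped, so $q$ is a weak homotopy equivalence by McCord's local-to-global criterion \cite[Theorem~6]{Mc}. Whitehead's theorem then makes it an isomorphism in homology. This leaves the work to the two quoted theorems. One may replace them by a Mayer--Vietoris induction, which in turn rests on excision and so on iterated subdivision of singular chains.

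We invert $q$ on singular chains by a formula. A singular simplex in $M$ determines, for each vertex $v$, the closed set of parameters at which its value does not contain $v$. We take suitable distances from these sets, normalized, as barycentric coordinates. This lifts the singular simplex to $|M|$. The distances are chosen so that lifting commutes with taking faces, and so it is a chain map. It is a homotopy inverse because open cells are convex. The only fact taken from algebraic topology is the formula for the boundary of a prism. All the routes above need this formula as well, since it is what proves the homotopy invariance of homology.

Several ingredients are old. Normalized distances define the classical map into the nerve of a cover \cite{Ku}, and it is equally classical to join two such maps by segments. Finite open covers are treated as maps to finite spaces in \cite{GP}. The closest predecessors are Kong and Khalimsky \cite{KK} and Wofsey \cite{Wo}, who lift maps along McCord's map; the pattern ``lifts exist, and any two are homotopic'' is that of \cite{KK}. (These two works are described from memory and from their use in \cite[Section~4]{BG}.) Lifting maps one at a time gives a weak homotopy equivalence, and the passage to homology is then a further step. The contribution of this note is the face-compatible formula, which removes that step and which we have not seen elsewhere. It is built from the ratio $\min_j t_j/u_j$, familiar from the Funk and Hilbert metrics on a simplex.

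Section~\ref{sec:prelim} fixes the notation and Section~\ref{sec:pers} sets up the two persistence modules. Section~\ref{sec:geom} contains the theorem and its proof. The last two sections are not needed for the proof. In Section~\ref{sec:comp} we recover the description by nerves which is used in computations, and in Section~\ref{sec:ex} we work out two small examples.

\section{Preliminaries}
\label{sec:prelim}

This section collects our conventions on complexes and singular chains.

\subsection{Sets of simplices and their solids}
Let $K$ be a finite simplicial complex with vertex set $V$. We regard simplices as non-empty subsets of $V$. For $x\in[0,1]^V$ put
\[
   q(x):=\{\,v\in V\mid x_v>0\,\}.
\]
Barycentric coordinates identify the polytope $|K|$ with the set of all $x\in[0,1]^V$ such that $\sum_v x_v=1$ and $q(x)\in K$. We call $q:|K|\to K$ the {\em carrier map} and use the same letter for all complexes and all restrictions. The {\em open cell} of $\sigma\in K$ is $q^{-1}(\sigma)$. It is a convex subset of $\RR^V$. The {\em solid} of $A\subseteq K$ is $|A|:=q^{-1}(A)$, with the metric topology.

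A subset of $K$ is open in the {\em Alexandrov topology} if it contains all cofaces of its elements. Subsets $A\subseteq K$ carry the induced topology. The open sets $\St v:=\{\sigma\in K\mid v\in\sigma\}$ form a subbasis, because the set of cofaces of $\sigma$ is $\bigcap_{v\in\sigma}\St v$. Since $q^{-1}(\St v)=\{x\in|K|\mid x_v>0\}$ is open, $q$ is continuous.

A simplicial map $f:K\to K'$ preserves inclusions of simplices, so it is continuous. Its linear extension $|f|:|K|\to|K'|$ is given by $|f|(x)_w=\sum_{f(v)=w}x_v$. This sum is positive exactly when $w\in f(q(x))$. Hence
\begin{equation}
\label{eq:natural}
   q\circ|f|=f\circ q.
\end{equation}

\subsection{Singular chains}
Let $\Delta^k:=\{t\in[0,1]^{k+1}\mid t_0+\dots+t_k=1\}$, with vertices $e_0,\dots,e_k$. The face map $\delta_j:\Delta^{k-1}\to\Delta^k$ inserts a zero as the $j$th coordinate. We write $S(X)$ for the integral singular chain complex of a space $X$, with $\partial s=\sum_j(-1)^j s\circ\delta_j$, and $g_\#$ for the chain map induced by a map $g$. The symbol $H$ stands for singular homology with coefficients in a fixed abelian group.

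The usual triangulation of the prism $\Delta^k\times[0,1]$ is the affine chain
\[
   p_k:=\sum_{j=0}^k(-1)^j\,[(e_0,0),\dots,(e_j,0),(e_j,1),\dots,(e_k,1)].
\]
Its boundary consists of the top, the bottom and the sides \cite[proof of Theorem~2.10]{Ha}:
\begin{equation}
\label{eq:prism}
   \partial p_k=\iota_1-\iota_0-\sum_{j=0}^k(-1)^j(\delta_j\times\id)_\#\,p_{k-1}.
\end{equation}
Here $\iota_\theta(t):=(t,\theta)$, and the sum is absent when $k=0$.

\section{Persistence of Morse decompositions}
\label{sec:pers}

We now describe the objects of \cite{DJKKLM} which are to be compared.

\subsection{Disconnecting topology}
Let $\cA$ be a finite family of mutually disjoint, non-empty subsets of a space $(X,\cT)$, and let $\union{\cA}$ be its union. The {\em disconnecting topology} $\cT_\cA$ on $\union{\cA}$ consists of all unions of sets $A\cap U$ with $A\in\cA$ and $U\in\cT$. Thus, a set is open if and only if it meets every $A\in\cA$ in a relatively open set. In other words, $(\union{\cA},\cT_\cA)$ is the topological sum of the subspaces $A\in\cA$.

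This has two consequences. First, $H(\union{\cA},\cT_\cA)=\bigoplus_{A\in\cA}H(A)$, because $\Delta^k$ is connected. Second, a continuous map $X\to X'$ which sends each member of $\cA$ into a member of another such family $\cA'$ restricts to a continuous map $\union{\cA}\to\union{\cA'}$ in the disconnecting topologies.

\subsection{The two persistence modules}
\label{ssec:modules}
A {\em combinatorial dynamical system} on $K$ is a multivalued map from $K$ to itself. A {\em Morse decomposition} of it is a family of mutually disjoint, non-empty subsets of $K$ satisfying certain dynamical conditions \cite[Section~4]{DJKKLM}. We will use neither these conditions nor the dynamics, so we work in the following wider setting.

For $i=1,\dots,n$ let $K_i$ be a finite simplicial complex, $\cT^i$ its Alexandrov topology and $\cO^i$ the metric topology of $|K_i|$. Let $\cM_i$ be any family of mutually disjoint, non-empty subsets of $K_i$, and put $\sol{\cM}_i:=\{|M|\mid M\in\cM_i\}$. For $i<n$ let $f_i:K_i\to K_{i+1}$ be a simplicial map which sends each member of $\cM_i$ into a member of $\cM_{i+1}$. Set
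\[
   X_i:=(\union{\cM_i},\cT^i_{\cM_i}),\qquad
   Y_i:=(\union{\sol{\cM}_i},\cO^i_{\sol{\cM}_i}).
\]
By \eqref{eq:natural}, $|f_i|$ sends each member of $\sol{\cM}_i$ into a member of $\sol{\cM}_{i+1}$. Therefore, $f_i$ and $|f_i|$ restrict to continuous maps $\bar f_i:X_i\to X_{i+1}$ and $\nu_i:Y_i\to Y_{i+1}$. We obtain the persistence module of Morse decompositions
\begin{equation}
\label{eq:comb}
   H(X_1)\xrightarrow{H(\bar f_1)}H(X_2)\xrightarrow{H(\bar f_2)}\cdots\xrightarrow{H(\bar f_{n-1})}H(X_n)
\end{equation}
and the persistence module of their solids
\begin{equation}
\label{eq:geom}
   H(Y_1)\xrightarrow{H(\nu_1)}H(Y_2)\xrightarrow{H(\nu_2)}\cdots\xrightarrow{H(\nu_{n-1})}H(Y_n).
\end{equation}

\section{Geometric interpretation}
\label{sec:geom}

In this section we state the theorem, reduce it to a single set of simplices, and settle that case by the lifting formula.

\subsection{The theorem}

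\begin{thm}
\label{thm:main}
{\em (cf.\ \cite[Theorem~6.5]{DJKKLM})}
The carrier maps induce an isomorphism from the module \eqref{eq:geom} to the module \eqref{eq:comb}. In particular, over any field the two modules have the same persistence diagram. The same holds for zig-zag modules, in which some of the maps $f_i$ go from $K_{i+1}$ to $K_i$.
\end{thm}

\begin{proof}
The map $q:Y_i\to X_i$ is the topological sum of the maps $q:|M|\to M$ for $M\in\cM_i$. Each of these induces an isomorphism in homology by Proposition~\ref{prop:lift} below, and hence so does their sum. By \eqref{eq:natural} we have $q\circ\nu_i=\bar f_i\circ q$, whichever way $f_i$ points.
\end{proof}

\subsection{A distance compatible with faces}
The Euclidean distance from a closed set $C\subseteq\Delta^k$ does not suit us, because its values on a face depend on points of $C$ outside that face. We use instead
\[
   d_C(t):=1-\max\{\,\lambda\in[0,1]\mid \lambda u\leq t\text{ for some }u\in C\,\},
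   \qquad t\in\Delta^k,
\]
where vectors are compared coordinatewise. For $C\neq\varnothing$ the maximum exists by compactness. For $C=\varnothing$ we read it as $0$, so that $d_\varnothing=1$.

\begin{prop}
\label{prop:dist}
For every closed set $C\subseteq\Delta^k$ the function $d_C:\Delta^k\to[0,1]$ has the following properties.
\begin{itemize}
\item[(i)] $d_C(t)=0$ if and only if $t\in C$.
\item[(ii)] $d_C\circ\delta_j=d_{\delta_j^{-1}(C)}$ for every face map $\delta_j$.
\item[(iii)] $d_C$ is continuous.
\end{itemize}
\end{prop}

\begin{proof}
For $u,t\in\Delta^k$ the inequality $u\leq t$ means $u=t$, since both vectors have coordinate sum $1$. This gives (i).

If $\lambda>0$ and $\lambda u\leq\delta_j(t)$, then $u_j=0$, so $u$ lies in the $j$th face. Hence, the same positive numbers $\lambda$ are admitted in the definitions of $d_C(\delta_j(t))$ and $d_{\delta_j^{-1}(C)}(t)$. If there are none, both values are $1$. This gives (ii).

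To prove (iii), assume $C\neq\varnothing$, put $m:=1-d_C$ and fix $a\in\RR$. The set $\{m\geq a\}$ is closed, as a projection of the compact set
\[
   \{\,(\lambda,u,t)\in[0,1]\times C\times\Delta^k\mid\lambda\geq a,\ \lambda u\leq t\,\}.
\]
The set $\{m>a\}$ is open, because $m$ is the supremum over $u\in C$ of the continuous functions $t\mapsto\min\{t_j/u_j\mid u_j>0\}$. Thus, $m$ is continuous.
\end{proof}

\subsection{Lifting singular simplices}

\begin{prop}
\label{prop:lift}
For every subset $A$ of a finite simplicial complex $K$, the map $q_\#:S(|A|)\to S(A)$ is a chain homotopy equivalence. Consequently, $H(q):H(|A|)\to H(A)$ is an isomorphism.
\end{prop}

\begin{proof}
Let $s:\Delta^k\to A$ be continuous. For each vertex $v$ of $K$ the set
\[
   C(s,v):=\{\,t\in\Delta^k\mid v\notin s(t)\,\}
\]
is closed, being the complement of $s^{-1}(\St v)$. Define $\hat s:\Delta^k\to\RR^V$ by
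\begin{equation}
\label{eq:lift}
   \hat s(t)_v:=\frac{d_{C(s,v)}(t)}{\sum_{w\in V}d_{C(s,w)}(t)}.
\end{equation}
By Proposition~\ref{prop:dist}(i) the numerator is positive exactly when $v\in s(t)$. As $s(t)$ is non-empty, the denominator is positive, and $q(\hat s(t))=s(t)$. Together with (iii), this shows that $\hat s$ is a singular simplex in $|A|$. Since $C(s\circ\delta_j,v)=\delta_j^{-1}(C(s,v))$, property (ii) gives
\begin{equation}
\label{eq:faces}
   \widehat{s\circ\delta_j}=\hat s\circ\delta_j.
\end{equation}
Therefore, $Ls:=\hat s$ defines a chain map $L:S(A)\to S(|A|)$ with $q_\#L=\id$.

Now let $h:\Delta^k\to|A|$ be continuous. The points $h(t)$ and $\widehat{q\circ h}(t)$ lie in the same open cell of $|A|$, and this cell is convex. Hence,
\[
   G_h(t,\theta):=(1-\theta)\,h(t)+\theta\,\widehat{q\circ h}(t)
\]
is a continuous map $\Delta^k\times[0,1]\to|A|$. By \eqref{eq:faces} it satisfies $G_h\circ(\delta_j\times\id)=G_{h\circ\delta_j}$. Put $Dh:=(G_h)_\#\,p_k$ and extend $D$ linearly. Applying $(G_h)_\#$ to \eqref{eq:prism}, we get
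\[
   \partial Dh=Lq_\#h-h-D\partial h.
\]
Thus, $Lq_\#$ is chain homotopic to the identity. These identities persist after tensoring with the coefficient group, which proves the last claim.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Computational considerations}
\label{sec:comp}

The algorithms in \cite{DJKKLM} compute \eqref{eq:comb} from nerves. The justification given there is McCord's theorem. We check here that Proposition~\ref{prop:lift} suffices for this purpose too.

The {\em nerve} $N(A)$ of $A\subseteq K$ is the simplicial complex of non-empty subsets of $A$ which are linearly ordered by inclusion. The nerve $N(X_i)$ is the disjoint union of the complexes $N(M)$ for $M\in\cM_i$. An inclusion-preserving map $f$ induces a simplicial map $N(f)$ of nerves.

\begin{cor}
{\em (cf.\ \cite[Proposition~6.3 and Corollary~6.4]{DJKKLM})}
In the setting of Section~\ref{ssec:modules}, allow the maps $f_i$ to be inclusion-preserving rather than simplicial. Then \eqref{eq:comb} is isomorphic to the module formed by the simplicial homology of the complexes $N(X_i)$ and the maps $N(\bar f_i)$. The same holds for zig-zag modules.
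\end{cor}

\begin{proof}
Realize $N(K)$ as the barycentric subdivision of $K$ \cite[\S15]{Mu}. Write $x\in|K|$ as $\sum_\sigma\beta_\sigma(x)b_\sigma$, where $b_\sigma$ is the barycenter of $\sigma$ and the continuous functions $\beta_\sigma$ are the barycentric coordinates of the subdivision. The simplices $\sigma$ with $\beta_\sigma(x)>0$ are linearly ordered, and the largest is $q(x)$. In particular, $|N(A)|\subseteq|A|$. For $x\in|A|$ put
\[
   r(x):=\sum_{\sigma\in A}\beta_\sigma(x)b_\sigma\Big/\sum_{\sigma\in A}\beta_\sigma(x).
\]
This is the standard retraction onto the full subcomplex $N(A)$ (cf.\ \cite[\S70]{Mu}). The term $\sigma=q(x)$ is retained, so $r$ is well defined and $q\circ r=q$. The segment from $x$ to $r(x)$ thus stays in one open cell, and $|N(A)|$ is a deformation retract of $|A|$.

By Proposition~\ref{prop:lift}, $q:|N(A)|\to A$ induces an isomorphism in homology. An inclusion-preserving map $f$ sends the largest element of a linearly ordered set to the largest element of its image, so $q\circ|N(f)|=f\circ q$. It remains to sum over the members of $\cM_i$ and to use the natural isomorphism between simplicial and singular homology \cite[\S34]{Mu}.
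\end{proof}

\section{Examples}
\label{sec:ex}

The first example illustrates formula \eqref{eq:lift}. The second shows a difficulty which is avoided by comparing solids directly with Morse sets.

\subsection{A path along an edge}
Let $K$ consist of the edge $ab$ and its vertices. Let $s:\Delta^1\to K$ take the value $a$ at $e_0$, the value $b$ at $e_1$, and the value $ab$ elsewhere. Then $C(s,a)=\{e_1\}$ and $C(s,b)=\{e_0\}$. Since $d_{\{e_j\}}(t)=1-t_j$, the lift is $\hat s(t)=t_0a+t_1b$, the linear parametrization of the edge.

\subsection{A triangle collapsed onto an edge}
Let $f$ map the triangle $abc$ onto the edge $ab$, fixing $a$ and $b$ and sending $c$ to $a$. At the barycenter $x$ of the triangle we have
\[
   |f|(x)=\tfrac23a+\tfrac13b,\qquad |N(f)|(x)=\tfrac12a+\tfrac12b.
\]
So the equality $|f|=|N(f)|$, stated in \cite[Proposition~6.1]{DJKKLM} and used there to compare nerves with solids, holds in general only up to homotopy. This is enough for homology, but it calls for one more argument. The proof of Theorem~\ref{thm:main} uses only \eqref{eq:natural}, which holds exactly.

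\end{document}
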